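\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\He}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathsf d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\ban}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

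\title[The Gauss--Green--Stokes theorem in graded groups]{The Gauss--Green--Stokes theorem on intrinsic submanifolds of graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area formula and a Stokes theorem for intrinsically regular submanifolds of any codimension in any graded nilpotent Lie group. These sets may be Euclidean fractals, and they need not be intrinsic graphs. The usual splitting hypothesis is replaced by a weaker one, that the tangent subgroup be nonzero in the homology of the Lie algebra. This holds exactly when the integrands of the Stokes formula are not forced to vanish. For arbitrary tangent subgroups we reach the same conclusions under a square Dini condition, whose exponent is sharp. The differential forms are only required to be bounded with bounded differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

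The theorems of Gauss--Green and Stokes are the basis of geometric integration and of the theory of currents. In a stratified group they must be proved on sets that classical calculus does not reach, since a submanifold that is regular with respect to the group structure can be a fractal in the Euclidean sense, \cite{KSC}, \cite{MM}.

In codimension one a submanifold locally bounds an open set, and the theory of perimeter applies. Comi and Magnani \cite{CM} established the Gauss--Green formula in every stratified group, for bounded horizontal fields with measure divergence and sets of finite h-perimeter. They obtained normal traces by group convolution.

Much less is known in higher codimension. In Heisenberg groups, Stokes formulas for the Rumin complex \cite{Ru} were proved by Franchi, Tchou and Tesi \cite{FTT}, and by Di Marco, Julia, Nicolussi Golo and Vittone \cite{DJNV}, who treat intrinsically regular submanifolds with boundary of all dimensions. For general graded groups, Magnani and Tripaldi \cite{MT} recently showed that the correct statement is governed by the weights of the forms and the degrees of the submanifolds. Their submanifolds are of class $C^1$ in the Euclidean sense, so that the classical theorem is available.

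For intrinsic submanifolds there is a preliminary obstacle, namely the existence of a surface measure. The general area formulas of \cite{JNV}, \cite{AM}, \cite{CoM} concern intrinsic graphs, and so require the tangent subgroup to have a complementary subgroup. The same splitting is needed in the implicit function theorem of \cite{Ma13}. Some hypothesis is unavoidable: Kozhevnikov \cite{Ko11} found regular level sets of $C^1_H$ maps $\He^1\to\R^2$ whose Hausdorff measure is zero or infinite. The fibers of maps $\He^n\to\R^{2n}$ are curves, and they have been studied by means of rough paths and enclosed areas in \cite{Ko11}, \cite{MST}, \cite{AY}.

Our purpose is to prove the area formula and the Stokes theorem in all graded groups and all codimensions, without any splitting. Let $\G$ be a graded group with dilations $\delta_r$ and a homogeneous distance $\sd$, and let $\Omega\subset\G$ be open. We set
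\[
T_{p,r}(x)=\delta_{1/r}(p^{-1}x).
\]
A \emph{blow-up sequence} of a set $S$ at $p\in S$ is a sequence $(p_j,r_j)$ with $p_j\in S$, $p_j\to p$ and $r_j\to0^+$. The \emph{degree} of a homogeneous subgroup is its Hausdorff dimension.

\begin{definition}\label{d:regular}
A relatively closed set $S\subset\Omega$ is an (oriented) \emph{regular submanifold} of dimension $k$ and degree $N$ if there is a continuous field $p\mapsto t_p$ of unit simple $k$-vectors on $S$, spanning homogeneous subgroups $W_p$ of degree $N$, such that $T_{p_j,r_j}S\to W_p$ in the sense of Kuratowski for every blow-up sequence at every $p\in S$.
\end{definition}

This class contains all level sets of $C^1_H$ maps with surjective differential between stratified groups. Writing $|x-W|$ for the Euclidean distance from $x$ to $W$, we measure the flatness of $S$ on $A\subset S$ by
\[
\ep_A(r)=\sup\big\{|T_{p,r}x-W_p| : p\in A,\ x\in S\cap B(p,r)\big\}.
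\]
We call a $k$-dimensional homogeneous subgroup \emph{essential} if some closed left invariant $k$-form on $\G$ does not vanish on it. Equivalently, its class in the homology of the Lie algebra of $\G$ is not zero. We say that $S$ satisfies $(\star)$ if at each $p\in S$ at least one of the following conditions holds:
\begin{itemize}
\item[(H)] $W_p$ is essential;
\item[(D)] $\sum_{j\ge1}\ep_{S\cap U}(2^{-j})^2<\infty$ for some neighborhood $U$ of $p$.
\end{itemize}
Every complemented subgroup is essential (Proposition~\ref{p:essential}), but the converse is false (Example~\ref{e:quat}). Moreover, (H) fails at $p$ exactly when every smooth form that can enter the Stokes formula vanishes on $t_p$ (Remark~\ref{r:optimal}).

Let $\sigma_W$ be the Lebesgue measure of $W$, seen as a measure on $\G$, and put
\[
\theta(W)=\sup\{\sigma_W(A): A\text{ compact},\ \diam A\le2\},\qquad
\beta(W)=\sup_{y\in\G}\sigma_W(\overline B(y,1)).
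\]
We denote by $\cH^N$ and $\cS^N$ the Hausdorff and spherical measures of $\sd$.

\begin{theorem}[Area formula]\label{t:area}
Let $S$ be a regular submanifold of degree $N$ that satisfies $(\star)$. Then
\begin{equation}\label{eq:area}
\theta(W_p)\,\cH^N\res S=\beta(W_p)\,\cS^N\res S=:\mu_S
\end{equation}
is a locally Ahlfors $N$-regular measure on $S$, and
\begin{equation}\label{eq:blowup}
r_j^{-N}(T_{p_j,r_j})_\#\mu_S\weakto\sigma_{W_p}
\end{equation}
for every blow-up sequence at every $p\in S$. In addition, $\mu_S$ is the weak$^*$ limit of the rescaled Riemannian volumes $\mu_r$ of the smooth submanifolds constructed in Proposition~\ref{p:exist}.
\end{theorem}

We now introduce the domains of integration. Let $S$ be a regular submanifold, let $D\subset S$ be relatively open and let $\Gamma$ be its boundary in $S$. We call $D$ a \emph{regular domain} if $\Gamma$ is a regular submanifold of dimension $k-1$ and $D$ lies on one side of it, in the following sense. If $t'_p$ and $W'_p$ denote the tangents of $\Gamma$, there is a continuous unit vector $e_p\perp W'_p$ with $t_p=e_p\wedge t'_p$, and
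\begin{equation}\label{eq:half}
\begin{split}
T_{p_j,r_j}D&\to\{x\in W_p:\ban{x,e_p}\le0\},\\
T_{p_j,r_j}(S\setminus D)&\to\{x\in W_p:\ban{x,e_p}\ge0\}
\end{split}
\end{equation}
for every blow-up sequence of $\Gamma$ at $p\in\Gamma$. The degree $N'$ of $\Gamma$ satisfies $N-N'\ge1$, and this difference may be larger than one. Weights of forms are recalled in Section~\ref{s:forms}.

\begin{theorem}[Gauss--Green--Stokes formula]\label{t:stokes}
Let $D\subset S$ be a regular domain, and assume that $S$ and $\Gamma$ satisfy $(\star)$. Let $\omega$ be a locally bounded measurable $(k-1)$-form on $\Omega$ of weight at least $N'$. Assume that its distributional differential is locally bounded and has weight at least $N$, and that $\spt\omega\cap(D\cup\Gamma)$ is compact. Then $d\omega$ and $\omega$ have canonical traces $\Tr_Sd\omega\in L^\infty_{\rm loc}(\mu_S)$ and $\Tr_\Gamma\omega\in L^\infty_{\rm loc}(\mu_\Gamma)$, and
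\begin{equation}\label{eq:stokes}
\int_D\Tr_Sd\omega\;d\mu_S=\int_\Gamma\Tr_\Gamma\omega\;d\mu_\Gamma .
\end{equation}
If $\omega$ and $d\omega$ are continuous, the traces are $\ban{d\omega,t}$ and $\ban{\omega,t'}$.
\end{theorem}

When $\G$ is stratified, $S=\Omega$ and $\omega$ is the contraction of the volume form with a horizontal field $F$, this is the Gauss--Green formula of \cite{CM} for regular domains and bounded $\operatorname{div}F$. In general, the weight conditions are those behind the spectral complexes of \cite{MT}.

Let us spell out what Theorem~\ref{t:area} gives for level sets. For a linear surjection $L$ we write $JL=\sqrt{\det LL^*}$.

\begin{theorem}[Level sets]\label{t:level}
Let $\G$ and $\M$ be stratified groups, let $f\in C^1_H(\Omega;\M)$ have everywhere surjective differential, and let $S=f^{-1}(0)$.
\begin{enumerate}
\item $S$ is a regular submanifold with $W_p=\ker Df(p)$. Condition {\rm(H)} holds at $p$ if and only if $Df(p)^*\mathrm{vol}_\M$ is not the differential of a left invariant form. Condition {\rm(D)} holds if $Df$ has a modulus of continuity $\varpi$ with $\sum_j\varpi(2^{-j})^2<\infty$.
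\item If $(\star)$ holds, then for every $\varphi\in C_c(\Omega)$
\begin{equation}\label{eq:explicit}
\int\varphi\,d\mu_S=\lim_{r\to0^+}\frac1{|B_\M(0,r)|}\int_{\{\|f\|<r\}}\varphi\,JDf\,dx .
\end{equation}
\item Let $Q$ be the degree of $\G$ and let $L:\G\to\R^2$ be a surjective homogeneous homomorphism. The following are equivalent:
\begin{enumerate}
\item $\ker L$ is essential;
\item $L$ is not the horizontal part of a homogeneous homomorphism of $\G$ onto $\He^1$;
\item for every $C^1_H$ map $f$ with $f(0)=0$ and $Df(0)=L$, the set $f^{-1}(0)$ has finite positive $\cH^{Q-2}$ measure in all small balls centered at $0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus (H) is the exact condition for maps into $\R^2$. The exponent in (D) is optimal as well.

\begin{theorem}[Sharpness]\label{t:sharp}
In $\He^1\times\R$, with the last coordinate of weight two, there is a regular curve $S$ of degree two such that $\sum_j\ep_S(2^{-j})^{s}<\infty$ for all $s>2$ and every arc has infinite $\cH^2$ measure. Moreover, there are a regular domain $D\subset S$ and a smooth function $\omega$, with $d\omega$ of weight two, such that $\ban{d\omega,t}\equiv0$ on $S$ and $\int_\Gamma\ban{\omega,t'}\,d\mu_\Gamma=1$.
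\end{theorem}

The proofs do not parametrize $S$. As in Reifenberg's construction \cite{Re}, we glue tangent cosets into a smooth manifold $M_r$ at each scale $r$. By the classical Stokes theorem, the integrals of a form $\omega$ over $M_r$ and $M_{r/2}$ differ by an integral of $d\omega$. If $\omega$ is a function times a closed left invariant form of weight $N$, then $d\omega$ has weight at least $N+1$. The resulting factor $r$ makes the errors summable before one knows that $S$ has finite measure. Under (H) such a form is a volume form on each $M_r$, and this produces $\mu_S$. If the left invariant form is not closed, its differential still annihilates $t_p\wedge v$ for every vector $v$, because of its weight. The error is then quadratic in the flatness, which leads to (D).

Several ingredients have earlier sources. Summing over scales to integrate on fractals goes back to Whitney \cite{Wh} and to Harrison and Norton \cite{HN}. The Reifenberg flatness of level sets is due to Kozhevnikov \cite{Ko15}, and the curve of Theorem~\ref{t:sharp} is a lacunary series in the spirit of \cite{Ko11}. Complementary subgroups were related to closed simple covectors in \cite{FS}, see also \cite{MT}. Closed left invariant forms and weights play a similar role in the pullback theorem of \cite{KMX}. The constants in \eqref{eq:area} are the Federer densities of \cite{Ma15}, \cite{JNV}.

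We point out two limits of our results. We do not claim that (H) is necessary for the area formula, except in the case of Theorem~\ref{t:level}(3). We also do not treat domains that merely have finite perimeter inside $S$, nor forms whose differential is only a measure.

\section{Preliminaries}

In this section we fix the notation and collect the algebraic and metric facts that we need.

\subsection{Graded groups}
We identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_\iota$, where $[V_i,V_j]\subset V_{i+j}$, through the exponential map. The dilation $\delta_r$ multiplies $V_j$ by $r^j$. We fix a scalar product that makes the layers orthogonal, with norm $|\cdot|$, and we let $g$ be the associated left invariant Riemannian metric. The distance $\sd$ is continuous, left invariant and one-homogeneous. We write $\|x\|=\sd(0,x)$, and $B(p,r)$ is its open ball. The measures $\cH^N$ and $\cS^N$ are built with the gauges $(\diam A/2)^N$ and $r^N$.

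A homogeneous subgroup $W$ is a graded subalgebra, and its degree is $N=\sum_jj\dim(W\cap V_j)$. The measure $\sigma_W$ is a Haar measure of $W$. It equals the Riemannian volume of $W$ and scales by $r^N$ under $\delta_r$.

The map $W\times W^\perp\to\G$, $(w,v)\mapsto wv$, is a diffeomorphism with Jacobian one, although $W^\perp$ need not be a subgroup. Indeed, the $j$-th layer of $wv$ is $w_j+v_j$ plus a polynomial in the lower layers. We define
\[
F_W(wv)=v .
\]
Solving layer by layer shows that $F_W(x)$ is a polynomial in $x$ and in the orthogonal projection onto $W$. Clearly
\begin{equation}\label{eq:F}
F_W^{-1}(0)=W,\qquad F_W(wx)=F_W(x)\quad\text{for }w\in W .
\end{equation}

\subsection{Weights and essential subgroups}\label{s:forms}
Let $(\vartheta_i)$ be the left invariant coframe dual to an orthonormal graded basis, and let $d_i$ be the layer of the $i$-th vector. The monomial $\vartheta_I$ has weight $d_I=\sum_{i\in I}d_i$. A form $\sum_I\omega_I\vartheta_I$ has \emph{weight at least} $m$ if $\omega_I=0$ whenever $d_I<m$. Multivectors are always read in the left invariant frame. On left invariant forms $d$ preserves the weight, since it commutes with dilations.

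Let $g_r=\delta_{1/r}^*g$, with norm $|\cdot|_r$. Each $T_{p,r}$ is an isometry from $g_r$ to $g$, and $|\vartheta_I|_r=r^{d_I}$. Hence
\begin{equation}\label{eq:norm}
|\omega|_r\le r^m|\omega|\qquad\text{if $\omega$ has weight at least $m$ and }r\le1 .
\end{equation}
A form is \emph{$N$-admissible} if it has weight at least $N$ and its differential has weight at least $N+1$. This property is preserved under multiplication by smooth functions. In Theorem~\ref{t:stokes}, $\omega$ is $N'$-admissible and $d\omega$ is $N$-admissible.

\begin{remark}\label{r:optimal}
Let $W$ have degree $N$ and orienting $k$-vector $t$. Only the component of weight $N$ of a form pairs with $t$. So if $W$ is essential, there is a closed left invariant form $\alpha$ of pure weight $N$ with $\ban{\alpha,t}>0$, and $a\alpha$ is $N$-admissible for every smooth $a$. Conversely, if $\omega$ is smooth and $N$-admissible, then $\sum_{d_I=N}\omega_I(p)\,d\vartheta_I=0$ at each $p$, this being the component of weight $N$ of $d\omega(p)$. Therefore $\ban{\omega(p),t}=0$ if $W$ is not essential.
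\end{remark}

\begin{proposition}\label{p:essential}
A homogeneous subgroup that has a complementary homogeneous subgroup is essential. The kernel of a surjective homogeneous homomorphism $L:\G\to\M$ is essential if and only if $L^*\mathrm{vol}_\M$ is not the differential of a left invariant form.
\end{proposition}
\begin{proof}
Let $V$ be complementary to $W$, and let $\alpha$ be the wedge product of a graded basis of the annihilator of $V$. Then $\alpha$ has weight $N$ and does not vanish on $W$. Since $V$ is a subalgebra, $d\alpha=\lambda\wedge\alpha$ for a left invariant $1$-form $\lambda$. The left side has weight $N$ and the right side has weight at least $N+1$, so both vanish.

For the second claim, a $k$-covector $\alpha$ does not vanish on $\ker L$ exactly when $\alpha\wedge L^*\mathrm{vol}_\M\ne0$. Left invariant forms of degree $\dim\G-1$ are closed, because $\G$ is unimodular. Thus $d$ is its own adjoint, up to sign, for the wedge pairing of left invariant forms. The annihilator of the closed forms is then the space of exact forms.
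\end{proof}

\subsection{Regular submanifolds}
From now on $S\subset\Omega$ is a regular submanifold of dimension $k$ and degree $N$. We shall often argue by contradiction along a blow-up sequence, to obtain statements that hold uniformly for $p$ in a compact subset of $S$ and $r$ small. Constants, and the meaning of ``small'', may depend on that compact set. For instance, $\ep_K(r)\to0$ for every compact $K\subset S$.

We abbreviate $\ep_p(r)=\ep_{S\cap B(p,r)}(r)$. For $R\ge1$, $p\in A$ and $x\in S\cap B(p,Rr)$ we have
\begin{equation}\label{eq:doubling}
|T_{p,r}x-W_p|\le R^\iota\ep_A(Rr),\qquad\text{and so}\qquad\ep_A(r)\le R^\iota\ep_A(Rr).
\end{equation}
Let $n(A,s)$ be the least number of balls of radius $s$ centered on $S$ that cover $S\cap A$.

\begin{lemma}\label{l:cover}
Let $K\subset S$ be compact. For $p\in K$ and $s\le r$ small,
\[
n(B(p,r),s)\le C(r/s)^{N+1/2}.
\]
\end{lemma}
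\begin{proof}
By volume comparison, $W_p\cap\overline B(0,1)$ is covered by at most $(5/\lambda)^N$ balls of radius $\lambda/2$ centered on $W_p$, for every $\lambda\in(0,1)$. Fix $\lambda\le1/2$ with $5^N\le\lambda^{-1/2}$. For $p$ in a compact neighborhood of $K$ in $S$ and $r$ small, $S\cap B(p,r)$ is then covered by at most $\lambda^{-N-1/2}$ balls of radius $\lambda r$ centered on $S\cap B(p,2r)$. It remains to iterate.
\end{proof}

\begin{lemma}\label{l:cosets}
For each $R\ge1$ there is $\Lambda\ge R$ with the following property. If $K\subset S$ is compact, $p\in K$, $r$ is small and $p'\in S\cap B(p,Rr)$, then for every $m$
\[
\big\|F_{W_{p'}}\circ T_{p',r}\circ T_{p,r}^{-1}-F_{W_p}\big\|_{C^m(B(0,R))}\le C_m\,\ep_p(\Lambda r).
\]
\end{lemma}
\begin{proof}
Write $\ep=\ep_p(\Lambda r)$ with $\Lambda$ large, and $y=T_{p,r}p'$. Then $T_{p',r}T_{p,r}^{-1}x=y^{-1}x$, and \eqref{eq:doubling} gives $y=wv$ with $w\in W_p$ and $|v|\le C\ep$.

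For $r$ small we can choose $x_1,\dots,x_k\in T_{p',r}S$ close to an orthonormal basis of $W_{p'}$. They lie within $C\ep$ of $W_{p'}$. The points $yx_i\in T_{p,r}S$ lie within $C\ep$ of $W_p$, hence so do the points $x_i=v^{-1}w^{-1}(yx_i)$. It follows that the projections onto $W_p$ and $W_{p'}$ differ by at most $C\ep$. By \eqref{eq:F},
\[
F_{W_{p'}}(v^{-1}w^{-1}x)=F_{W_p}(w^{-1}x)+O(\ep)=F_{W_p}(x)+O(\ep),
\]
where the errors are polynomials in $x$ of bounded degree with coefficients $O(\ep)$.
\end{proof}

\section{Smooth approximation}

In this section condition $(\star)$ is not assumed. We say that oriented submanifolds \emph{converge smoothly} to $W$ if, on each box $\{wv:|w|<R,\ |v|<R\}$, they eventually coincide with graphs $\{w\,h_j(w)\}$, oriented by $W$, where $h_j:W\to W^\perp$ tends to zero with all its derivatives.

\begin{definition}\label{d:approx}
Let $\Omega'\Subset\Omega$ be open. An \emph{approximation} of $S$ in $\Omega'$ is a family $M_r$, defined for small $r>0$, of oriented smooth $k$-dimensional submanifolds without boundary, relatively closed in $\Omega'$, such that
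\begin{itemize}
\item[(i)] $\sup_{x\in M_r}\sd(x,S)=o(r)$;
\item[(ii)] $T_{p_j,r_j}M_{r_j}\to W_p$ smoothly, for every blow-up sequence at $p\in S\cap\Omega'$.
\end{itemize}
\end{definition}

We let $\mu_r$ be $r^N$ times the $g_r$-volume of $M_r$, and we let $\tau_r(x)$ be the unit orienting $k$-vector of $\delta_{1/r}M_r$ at $\delta_{1/r}x$. Then
\begin{equation}\label{eq:int}
\int_{M_r}\omega=\int\sum_Ir^{d_I-N}\omega_I\,\ban{\vartheta_I,\tau_r}\,d\mu_r .
\end{equation}
Properties (i) and (ii) give
\begin{equation}\label{eq:tau}
\tau_{r_j}(x_j)\to t_p\qquad\text{if }r_j\to0\text{ and }M_{r_j}\ni x_j\to p\in\Omega'.
\end{equation}
They also give, locally uniformly in $p\in S\cap\Omega'$ and for each fixed $R$,
\begin{equation}\label{eq:cell}
\mu_r(B(p,r/2))\ge c\,r^N,\qquad\mu_r(B(p,Rr))\le C\,r^N .
\end{equation}

\begin{proposition}\label{p:exist}
There is an approximation of $S$ in every $\Omega'\Subset\Omega$. It can be chosen so that, for $p$ in a compact subset of $S\cap\Omega'$ and $r$ small, $T_{p,r}M_r$ is a graph over $W_p$ in the box of size $R$, with $C^m$ norm at most $C_m\ep_p(\Lambda r)$. Here $\Lambda$ depends only on $R$.
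\end{proposition}
\begin{proof}
Take $\Omega'\Subset\Omega''\Subset\Omega$. On a neighborhood of $S\cap\overline{\Omega''}$ we choose a smooth field $\Pi(x)$ of orthogonal projections of rank $\dim\G-k$, such that $\Pi(p)$ is within $1/2$ of the projection onto $W_p^\perp$ in operator norm. It is obtained by extending and smoothing the latter field, and then retracting onto the Grassmannian.

Let $\{p_i\}$ be a maximal $r$-separated subset of $S\cap\Omega''$. Fix a nonnegative $\phi\in C_c^\infty(B(0,3))$ equal to one on $B(0,2)$. On $U_r=\{x\in\Omega':\sd(x,S)<r\}$ we define
\begin{equation}\label{eq:partition}
\phi_i=\frac{\phi\circ T_{p_i,r}}{\sum_l\phi\circ T_{p_l,r}},\qquad F_r=\sum_i\phi_i\,F_{W_{p_i}}\circ T_{p_i,r},
\end{equation}
and we set $M_r=\{x\in U_r:\Pi(x)F_r(x)=0\}$.

Let $p\in S$ be within $r$ of $\Omega'$, and use the coordinates $T_{p,r}x=wv$ on a box of size $R$. The denominator in \eqref{eq:partition} is at least one and the supports have bounded overlap, so the $\phi_i$ have bounded derivatives. Lemma~\ref{l:cosets} gives $F_r=v+O(\ep)$ in $C^m$, with $\ep=\ep_p(\Lambda r)$. Also $\Pi=\Pi(p)+O(r)$ in $C^m$. Hence $\Pi F_r=0$ is equivalent to $\Pi(p)\Pi F_r=0$, and $\Pi(p)\Pi$ maps $W_p^\perp$ isomorphically onto the range of $\Pi(p)$, with inverse bounded in $C^m$. The equation of $M_r$ thus takes the form
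\begin{equation}\label{eq:graph}
v+E(w,v)=0,\qquad E(w,v)\in W_p^\perp,\qquad\|E\|_{C^m}\le C_m\ep .
\end{equation}
In particular $M_r$ is a smooth submanifold. Every solution has $|v|\le C\ep$, and every bounded part of $W_p$ lies within $o(1)$ of $T_{p,r}S$. This proves (i), which in turn shows that $M_r$ is closed in $\Omega'$.

If $p$ stays in a compact subset of $\Omega'$, then $T_{p,r}U_r$ contains $\{wv:|w|<R,\ \|v\|<1/2\}$ for small $r$. By the contraction principle, \eqref{eq:graph} has exactly one solution $v=h(w)$, and $\|h\|_{C^m}\le C_m\ep$. Finally we orient $M_r$ so that $\tau_r(x)$ is close to $t_p$ for $p\in S\cap B(x,r)$. This is consistent because $t$ is continuous, and (ii) follows.
\end{proof}

The next lemma contains the two estimates on which the paper rests. We denote by $A^r$ the open $r$-neighborhood of $A$.

\begin{lemma}\label{l:compare}
Let $M_r$ and $M'_r$ be approximations of $S$ in $\Omega'$ and let $K\subset\Omega'$ be compact. For $r$ small and every smooth $k$-form $\omega$ supported in $K$,
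\begin{equation}\label{eq:compare}
\Big|\int_{M'_r}\omega-\int_{M_r}\omega\Big|\le C\,n\big((\spt\omega)^r,r\big)\sup|d\omega|_r .
\end{equation}
This also holds for $M'_r=M_{\lambda r}$, uniformly in $\lambda\in[1/2,1]$.

Suppose that $M_r$ is given by Proposition~\ref{p:exist}, that $\alpha$ is any left invariant $k$-form of weight $N$ and that $a$ is a smooth function supported in $K$. Then
\begin{equation}\label{eq:quadratic}
\Big|\int_{M_{\lambda r}}a\alpha-\int_{M_r}a\alpha\Big|\le C\,r^Nn\big((\spt a)^r,r\big)\big(\sup|da|_r+\ep^2\sup|a|\big),
\end{equation}
where $\ep=\sup\{\ep_p(\Lambda r):p\in S\cap(\spt a)^r\}$ and $\Lambda$ is a fixed constant.
\end{lemma}
\begin{proof}
Along a blow-up sequence, both rescaled manifolds converge smoothly to $W_p$. This remains true for $M'_r=M_{\lambda r}$ with varying $\lambda$, since $T_{p,r}=\delta_\lambda T_{p,\lambda r}$. Therefore, near $K$ and for small $r$, the nearest point projection of the metric $g_r$ is an orientation preserving diffeomorphism from $M'_r$ to $M_r$. Its inverse is $x\mapsto\exp_x\xi(x)$, where $\exp$ is the Riemannian exponential of $g_r$ and $\xi$ is a normal field with $|\xi|_r+|\nabla\xi|_r=o(1)$.

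The homotopy $H(s,x)=\exp_x(s\xi(x))$ has bounded Jacobian for $g_r$ and moves points by $o(r)$ in the distance $\sd$. The classical Stokes theorem gives
\[
\int_{M'_r}\omega-\int_{M_r}\omega=\int_{[0,1]\times M_r}H^*d\omega .
\]
By (i), the points of $M_r$ that contribute lie in $n((\spt\omega)^r,r)$ balls of radius $2r$ centered on $S$. By \eqref{eq:cell}, $M_r$ has bounded $g_r$-volume in each of them. This proves \eqref{eq:compare}.

For \eqref{eq:quadratic} we write $d(a\alpha)=da\wedge\alpha+a\,d\alpha$. The first term is estimated as above. For the second, let $x$ be a contributing point and take $p\in S\cap(\spt a)^r$ within $o(r)$ of it. In the coordinates $T_{p,r}$, both manifolds are graphs over $W_p$ near the origin with $C^3$ norm $O(\ep)$. By the implicit function theorem, $|\xi|_r+|\nabla\xi|_r\le C\ep$. The tangent $k$-vector of the subgroup $W_p$ is constantly $t_p$ in the left invariant frame. Hence the density of $H^*d\alpha$ with respect to $ds$ and the $g_r$-volume is
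\[
r^N\ban{d\alpha,u\wedge\tau},\qquad\text{with}\quad|u|\le C\ep,\quad|\tau-t_p|\le C\ep .
\]
Now $d\alpha$ has weight $N$, whereas every component of $u\wedge t_p$ has weight at least $N+1$. Thus $\ban{d\alpha,u\wedge t_p}=0$ and the density is $O(r^N\ep^2)$.
\end{proof}

As a first consequence, every regular submanifold defines a current.

\begin{proposition}\label{p:current}
For every smooth $N$-admissible $k$-form $\omega$ supported in a compact set $K\subset\Omega'$, the limit $\cur S(\omega)=\lim_{r\to0}\int_{M_r}\omega$ exists and does not depend on the approximation. For small $r$ we have
\begin{equation}\label{eq:rate}
\Big|\cur S(\omega)-\int_{M_r}\omega\Big|\le C\,r^{1/2}\sup|d\omega|,
\end{equation}
uniformly among such forms.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:cover} and \eqref{eq:norm}, the right side of \eqref{eq:compare} is at most $Cr^{-N-1/2}r^{N+1}\sup|d\omega|$. This gives the independence. Summing over dyadic scales gives the convergence and \eqref{eq:rate}.
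\end{proof}

\section{The area formula}

We now construct the surface measure, treating (H) and (D) together.

\begin{proof}[Proof of Theorem~\ref{t:area}]
If $k=0$ the set $S$ is discrete and the claims are immediate, so let $k\ge1$. The statement is local. Fix $p_0\in S$ and let $M_r$ be given by Proposition~\ref{p:exist} in a neighborhood of $p_0$. Choose a left invariant $k$-form $\alpha$ of weight $N$ with $\ban{\alpha,t_{p_0}}>0$, and take it closed if (H) holds at $p_0$. By \eqref{eq:tau}, there is a small ball $U$ centered at $p_0$ in which the measures
\[
\nu_s=\ban{\alpha,\tau_s}\,\mu_s
\]
are positive and comparable with $\mu_s$ for small $s$. By \eqref{eq:int}, $\nu_s(a)=\int_{M_s}a\alpha$.

For $a\in C_c^\infty(B(0,R))$ set $a_{p,r}=a\circ T_{p,r}$. If $s\le r$, then $|da_{p,r}|_s\le Cs/r$. Let $p\in S$ and $B(p,(R+1)r)\subset U$. Lemma~\ref{l:compare} yields, for $\lambda\in[1/2,1]$,
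\begin{equation}\label{eq:step}
|\nu_{\lambda s}(a_{p,r})-\nu_s(a_{p,r})|\le C_a\Big(\frac sr+e(s)^2\Big)s^Nn\big(B(p,(R+1)r),s\big).
\end{equation}
In case (H) this follows from \eqref{eq:compare}, with $e=0$. In case (D) it follows from \eqref{eq:quadratic}, with $e(s)=\ep_{S\cap U_0}(\Lambda s)$, where $U_0\Supset U$ is the neighborhood in (D). In both cases \eqref{eq:doubling} shows that
\[
\eta(s):=\sum_{i\ge0}e(2^{-i}s)^2\to0\qquad\text{as }s\to0 .
\]
By Lemma~\ref{l:cover}, the term of \eqref{eq:step} containing $s/r$ is at most $C_ar^N(s/r)^{1/2}$.

\smallskip
\emph{Step 1: the sharp covering bound.} Let $A(s_0)$ be the supremum of $(s/r)^Nn(B(p,r),s)$ over all $s_0\le s\le r$ and $p\in S$ with $B(p,10r)\subset U$. This number is finite. We claim that it is bounded independently of $s_0$ if $U$ is small enough.

Fix such $p,r,s$ and a nonnegative $a\in C_c^\infty(B(0,3))$ equal to one on $B(0,2)$. Applying \eqref{eq:cell} to a maximal $s$-separated subset of $S\cap B(p,r)$, we get
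\[
s^Nn(B(p,r),s)\le C\nu_s(a_{p,r}),\qquad\text{while}\qquad\nu_r(a_{p,r})\le Cr^N .
\]
The set $S\cap B(p,4r)$ is covered by a bounded number of balls $B(p',r/2)$ centered on it, and $B(p',5r)\subset U$. Therefore
\[
\varrho^Nn(B(p,4r),\varrho)\le C\big(1+A(s_0)\big)r^N\qquad\text{for }s_0\le\varrho\le r .
\]
Summing \eqref{eq:step} from the scale $r$ down to the scale $s$ gives
\[
(s/r)^Nn(B(p,r),s)\le C+C\eta(r)\big(1+A(s_0)\big).
\]
The constants do not increase when $U$ shrinks, so we may assume $C\eta(r)\le1/2$ for all the radii involved. Taking the supremum proves the claim.

\smallskip
\emph{Step 2: convergence and blow-up.} We insert this bound in \eqref{eq:step} and sum again. For each $a\in C_c^\infty(\G)$, for $p$ in a compact subset of $S\cap U$ and for $s'\le s\le r$ small, we obtain
\begin{equation}\label{eq:cauchy}
|\nu_{s'}(a_{p,r})-\nu_s(a_{p,r})|\le C_a\,r^N\big((s/r)^{1/2}+\eta(s)\big).
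\end{equation}
By a partition of unity, $\nu_s$ converges in $U$ as a distribution. These measures are positive, so they converge weakly$^*$ to a Radon measure $\nu$ supported on $S$.

Let $(p_j,r_j)$ be a blow-up sequence at $p\in S\cap U$ and fix $\varrho\in(0,1)$. The manifolds $T_{p_j,r_j}M_{\varrho r_j}$ converge smoothly to $W_p$, hence
\[
r_j^{-N}\nu_{\varrho r_j}(a_{p_j,r_j})=\int_{T_{p_j,r_j}M_{\varrho r_j}}a\alpha\;\longrightarrow\;\ban{\alpha,t_p}\int a\,d\sigma_{W_p}.
\]
By \eqref{eq:cauchy}, the left side differs from $r_j^{-N}\nu(a_{p_j,r_j})$ by at most $C_a\varrho^{1/2}+o(1)$. Since $\varrho$ is arbitrary, the measure $\mu=\nu/\ban{\alpha,t}$ satisfies \eqref{eq:blowup}. This implies that $cr^N\le\mu(B(p,r))\le Cr^N$ for small $r$, locally uniformly on $S\cap U$. Moreover $\mu_s\weakto\mu$ by \eqref{eq:tau}.

\smallskip
\emph{Step 3: identification of $\mu$.} Let $(\psi,\kappa)$ be either $(\cH^N,\theta)$ or $(\cS^N,\beta)$. In the first case we call test sets the compact sets, with size $\zeta(A)=\diam A/2$. In the second case they are the closed balls, and $\zeta$ is the radius. Fix $p\in S\cap U$ and a small $\gamma>0$. There is a neighborhood $V$ of $p$ with two properties.

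First, $\mu(A)\le(\kappa(W_p)+\gamma)\zeta(A)^N$ for every small test set that meets $S\cap V$. Otherwise, rescale a sequence of counterexamples at one of their points in $S$, by their size. A subsequence converges in the Hausdorff distance to a test set of size one, and \eqref{eq:blowup} contradicts the definition of $\kappa$.

Second, each $p'\in S\cap V$ lies in arbitrarily small test sets with $\mu(A)\ge(\kappa(W_p)-\gamma)\zeta(A)^N>0$. To see this, take an almost optimal set for $\kappa(W_p)$ and translate it by an element of $W_p$ so that it contains the origin. Let $A_0$ be a slightly larger test set containing it in its interior. By \eqref{eq:blowup}, the sets $T_{p',r}^{-1}A_0$ have the required property.

The first property gives $\mu\le(\kappa(W_p)+\gamma)\psi$ on $S\cap V$. The second one and the Vitali theorem \cite[2.8.17]{Fe} give $(\kappa(W_p)-\gamma)\psi\le\mu$ on $S\cap V$. Here Ahlfors regularity provides the doubling hypothesis, and shows that the $\mu$-null remainder is $\psi$-null. These inequalities hold near every point and $\mu$ has full support in $S\cap U$. So $p\mapsto\kappa(W_p)$ is continuous and $\mu=\kappa(W_p)\,\psi\res S$ in $U$. In particular $\mu$ is independent of all choices, and the proof is complete.
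\end{proof}

\section{Traces and the Stokes formula}

We first define traces of bounded forms by the group convolution used in \cite{CM}. Let $\rho\in C_c^\infty(B(0,1))$ be nonnegative with unit integral, let $\rho_\delta$ be its dilates with unit integral, and let $l_y$ be the left translation by $y$. We set
\[
\omega_\delta=\int\rho_\delta(y)\,l_{y^{-1}}^*\omega\,dy=\sum_I(\rho_\delta\ast\omega_I)\,\vartheta_I .
\]
This operation commutes with $d$, and it preserves weights and local $L^\infty$ bounds.

\begin{proposition}\label{p:trace}
Let $S$ satisfy $(\star)$, and let $\omega$ be an $N$-admissible $k$-form with $\omega$ and $d\omega$ locally bounded. Then $\ban{\omega_\delta,t}$ converges weakly$^*$ in $L^\infty_{\rm loc}(\mu_S)$ to a function $\Tr_S\omega$, which does not depend on $\rho$. On each open set $U$ we have $|\Tr_S\omega|\le\|\omega\|_{L^\infty(U)}$. If $\omega$ is continuous, then $\Tr_S\omega=\ban{\omega,t}$.
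\end{proposition}
\begin{proof}
By \eqref{eq:int}, \eqref{eq:tau} and $\mu_r\weakto\mu_S$, every smooth compactly supported $N$-admissible form $\eta$ satisfies
\begin{equation}\label{eq:represent}
\cur S(\eta)=\int\ban{\eta,t}\,d\mu_S .
\end{equation}
Fix $a\in C_c^\infty(\Omega)$ and let $\eta=a(\omega_\delta-\omega_{\delta'})$, possibly with two different mollifiers. As $\delta,\delta'\to0$, the form $d\eta$ stays bounded and $\eta\to0$ in $L^1$. For fixed $r$ and small $y$, the homotopy $x\mapsto(sy)x$ gives
\[
\Big|\int_{M_r}(l_y^*\eta-\eta)\Big|\le C_r|y|\sup|d\eta| .
\]
We average over $|y|<\varrho$ and use \eqref{eq:rate}, getting
\[
|\cur S(\eta)|\le Cr^{1/2}+C_r\varrho+C_{r,\varrho}\|\eta\|_{L^1}.
\]
Hence $\cur S(\eta)\to0$. By \eqref{eq:represent}, $\int a\ban{\omega_\delta,t}\,d\mu_S$ has a limit independent of $\rho$. The remaining claims follow from the properties of $\omega_\delta$.
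\end{proof}

The weight condition on $d\omega$ in Theorem~\ref{t:stokes} is not stable under partitions of unity when $N-N'>1$. For this reason we approximate $D$ globally.

\begin{lemma}\label{l:domain}
Let $D\subset S$ be a regular domain, let $M_r$ be an approximation of $S$ in $\Omega'$ and let $\Omega_0\Subset\Omega'$. For small $r$ there are relatively closed smooth domains $D_r\subset M_r\cap\Omega_0$ whose oriented boundaries $\Gamma_r$ form an approximation of $\Gamma$ in $\Omega_0$. Every point of $\Omega_0\setminus\Gamma$ has a neighborhood in which, for small $r$, $D_r$ equals $M_r$ if the point is in $D$, and is empty otherwise.
\end{lemma}
\begin{proof}
Let $p_i$ and $\phi_i$ be as in \eqref{eq:partition}, with $\Gamma$ in place of $S$. On $\{x\in\Omega':\sd(x,\Gamma)<r\}$ we define
\[
u_r=\sum_i\phi_i\,\ban{F_{W'_{p_i}}\circ T_{p_i,r},e_{p_i}} .
\]
By Lemma~\ref{l:cosets}, along a blow-up sequence of $\Gamma$ at $p$ the rescaled functions converge smoothly to $u=\ban{F_{W'_p},e_p}$. A subalgebra of codimension one in a nilpotent Lie algebra contains all brackets. So every $x\in W_p$ can be written as $w'\cdot(\ban{x,e_p}e_p)$ with $w'\in W'_p$, and $u(x)=\ban{x,e_p}$ on $W_p$.

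Let $\Gamma_r=\{x\in M_r\cap\Omega_0:\sd(x,\Gamma)<r,\ u_r(x)=0\}$. If we rescale points of $\Gamma_r$ at their nearest points in $\Gamma$, every limit lies in $W_p\cap\{u=0\}=W'_p$. This proves (i) of Definition~\ref{d:approx}, and (ii) follows from the implicit function theorem.

We next claim that
\begin{equation}\label{eq:separate}
\sd(x,\Gamma)\le C\,\sd(x,y)
\end{equation}
whenever $x\in D$ and $y\in S\setminus D$ are close to each other and lie in $\overline{\Omega'}$. Otherwise we find such points $x_j,y_j\to p$ with $\sd(x_j,y_j)=o(\varrho_j)$, where $\varrho_j=\sd(x_j,\Gamma)$. Then $p\in\Gamma$ and $\varrho_j\to0$. We rescale by $\varrho_j$ at a point of $\Gamma$ nearest to $x_j$. Along a subsequence both points converge to the same limit, which has distance one from $W'_p$. By \eqref{eq:half} it lies in both half-spaces, hence in $W'_p$. This contradiction proves \eqref{eq:separate}.

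For $x\in M_r\cap\Omega_0$ we declare that $x\in D_r$ if
\[
\begin{cases}
u_r(x)\le0&\text{when }\sd(x,\Gamma)<r,\\
\sd(x,D)<\sd(x,S\setminus D)&\text{when }\sd(x,\Gamma)>r/2 .
\end{cases}
\]
For small $r$ the two rules agree on the overlap. Indeed, after rescaling, such points accumulate on $W_p\setminus W'_p$, where by \eqref{eq:half} both rules are decided by the sign of $\ban{\cdot,e_p}$. In the second region the two distances are never equal: both would be $o(r)$, and then $\sd(x,\Gamma)=o(r)$ by \eqref{eq:separate}. Thus $D_r$ is open and closed in that region, and its boundary is $\Gamma_r$. The orientation is the right one because $t_p=e_p\wedge t'_p$. The last assertion follows from the second rule and from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stokes}]
The traces are given by Proposition~\ref{p:trace}, applied to $d\omega$ on $S$ and to $\omega$ on $\Gamma$. Choose $\chi\in C_c^\infty(\Omega)$ equal to one near $\spt\omega\cap(D\cup\Gamma)$, and open sets with $\spt\chi\subset\Omega_0\Subset\Omega'\Subset\Omega$. Let $M_r$ be given by Proposition~\ref{p:exist} and $D_r$ by Lemma~\ref{l:domain}.

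For small $\delta$ the form $d\chi\wedge\omega_\delta$ vanishes near $D\cup\Gamma$, hence on $D_r$ for small $r$. The classical Stokes theorem gives
\[
\int_{D_r}\chi\,d\omega_\delta=\int_{\Gamma_r}\chi\,\omega_\delta .
\]
The form $\chi\omega_\delta$ is $N'$-admissible. By Proposition~\ref{p:current} the right side tends to $\cur\Gamma(\chi\omega_\delta)$, which is computed by \eqref{eq:represent}.

By Lemma~\ref{l:cover}, a compact subset of $\Gamma$ is covered by $Cs^{-N'-1/2}$ balls of radius $s$, each of $\mu_S$ measure at most $Cs^N$. Since $N\ge N'+1$, we get $\mu_S(\Gamma)=0$. Theorem~\ref{t:area} and the last assertion of Lemma~\ref{l:domain} then yield $\mu_r\res D_r\weakto\mu_S\res D$. As $d\omega_\delta$ has weight at least $N$, we can pass to the limit on the left side by \eqref{eq:int} and \eqref{eq:tau}. We obtain
\[
\int_D\chi\,\ban{d\omega_\delta,t}\,d\mu_S=\int_\Gamma\chi\,\ban{\omega_\delta,t'}\,d\mu_\Gamma .
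\]
We now let $\delta\to0$. The traces vanish outside $\spt\omega$, so $\chi$ can be dropped and \eqref{eq:stokes} follows.
\end{proof}

\section{Applications to level sets and sharpness}

\subsection{Level sets}
A map $f$ between stratified groups is of class $C^1_H$ if it is everywhere Pansu differentiable with continuous differential $Df$. Such a map is strictly differentiable, \cite[Proposition~2.4]{JNV}, that is,
\begin{equation}\label{eq:strict}
\sd\big(f(x)^{-1}f(y),Df(p)(x^{-1}y)\big)=o(\sd(x,y))\qquad\text{as }x,y\to p .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:level}]
(1) Let $p\in S$ and $L=Df(p)$. By homogeneity, each $m\in\M$ has a preimage $\ell(m)$ under $L$ with $\|\ell(m)\|\le C\|m\|$. Starting from $x_0$ near $p$, define $x_{i+1}=x_i\,\ell(f(x_i)^{-1})$. By \eqref{eq:strict} we have $\|f(x_{i+1})\|\le\|f(x_i)\|/2$. The sequence converges to a point of $S$, and
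\begin{equation}\label{eq:open}
\sd(x_0,S)\le2C\|f(x_0)\| .
\end{equation}
Along a blow-up sequence at $p$, the maps $f_j=\delta_{1/r_j}\circ f\circ T_{p_j,r_j}^{-1}$ converge to $L$ locally uniformly, again by \eqref{eq:strict}. Together with \eqref{eq:open}, this gives $T_{p_j,r_j}S\to\ker L$. The volume forms of $\G$ and $\M$ orient the kernels continuously. The claim about (H) is Proposition~\ref{p:essential}.

To check (D), let $x\in T_{p,r}S\cap B(0,1)$ and join $0$ to $x$ by a horizontal curve of bounded length. Its images under $\delta_{1/r}\circ f\circ T_{p,r}^{-1}$ and under $L$ are horizontal curves from the origin, whose controls differ by at most $C\varpi(Cr)$. By Gronwall's lemma their endpoints $0$ and $Lx$ satisfy $|Lx|\le C\varpi(Cr)$. Thus $|x-W_p|\le C\varpi(Cr)$, locally uniformly in $p$.

\smallskip
(2) Let $\lambda_r$ be the measure $|B_\M(0,r)|^{-1}JDf\,dx$ restricted to $\{\|f\|<r\}$. For $p\in S$ define $a_p(wv)=b(|w|)c(|v|)$, with $w\in W_p$ and $v\in W_p^\perp$. Here $b$ and $c$ are continuous, nonnegative and compactly supported, $\int_{\R^k}b(|w|)\,dw=1$, and $c=1$ on a large interval. By \eqref{eq:open}, \eqref{eq:blowup} and the invariance of $\sigma_W$,
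\[
r^{-N}\int a_p(T_{p,r}x)\,d\mu_S(p)\to1\qquad\text{uniformly for }x\in\spt\varphi\cap\{\|f\|<r\}.
\]
On the other hand, $L=Df(p)$ satisfies $L(wv)=Lv$, and $JL$ is the Jacobian of $L$ on $W_p^\perp$. Hence, locally uniformly in $p\in S$,
\[
r^{-N}\int a_p(T_{p,r}x)\,d\lambda_r(x)\to\frac{JL}{|B_\M(0,1)|}\int_{\{\|Lx\|<1\}}a_p\,dx=1 .
\]
Applying Fubini's theorem to $r^{-N}\varphi(x)a_p(T_{p,r}x)$ with $\varphi\ge0$, we get \eqref{eq:explicit}.

\smallskip
(3) Write $L=(\xi_1,\xi_2)$. The form $\xi_1\wedge\xi_2$ is exact among left invariant forms if and only if $\xi_1\wedge\xi_2(X,Y)=\vartheta([X,Y])$ for some covector $\vartheta$ of weight two. This says that $\pi=(\xi_1,\xi_2,\vartheta)$ is a homogeneous homomorphism onto $\He^1$. So (a) and (b) are equivalent by Proposition~\ref{p:essential}. Being essential is an open condition, hence (a) implies (c) by Theorem~\ref{t:area}.

Suppose that (b) fails. By \cite{Ko11}, there is a $C^1_H$ map $f_0$ from a neighborhood of $0\in\He^1$ to $\R^2$, with surjective differential and $f_0(0)=0$, such that $\cH^2(f_0^{-1}(0))=0$. After a linear change in the target, $f=f_0\circ\pi$ satisfies $Df(0)=L$. If $B\subset\He^1$ is a ball of radius $r\le1$, the $r$-neighborhood of $\pi^{-1}(B)\cap B(0,1)$ has volume at most $Cr^4$. So $\pi^{-1}(B)\cap B(0,1)$ is covered by $Cr^{4-Q}$ balls of radius $r$. It follows that $f^{-1}(0)\cap B(0,1)$ is $\cH^{Q-2}$-negligible, and (c) fails.
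\end{proof}

\begin{example}\label{e:quat}
Let $\G$ be the first quaternionic Heisenberg group. Here $V_1$ is the space of quaternions, $V_2$ is the space of imaginary quaternions and $[x,y]=\operatorname{Im}(\bar xy)$. No two independent horizontal vectors commute. Hence the kernel of a surjection $L:\G\to\R^2$ is never complemented, and the results on intrinsic graphs do not apply.

However, for $\vartheta\neq0$ of weight two the form $\vartheta([\cdot,\cdot])$ is nondegenerate on $V_1$, so it is never equal to $\xi_1\wedge\xi_2$. Thus every regular level set of a $C^1_H$ map $\G\to\R^2$ satisfies (H). It is locally Ahlfors $8$-regular, and \eqref{eq:area} and \eqref{eq:explicit} hold on it.
\end{example}

\subsection{Sharpness of the Dini condition}
We use the coordinates $(z,y,u)\in\mathbb C\times\R\times\R$ on $\He^1\times\R$, with weights $1,2,2$ and product
\[
(z,y,u)(z',y',u')=\big(z+z',\,y+y'+\tfrac12\operatorname{Im}(\bar zz'),\,u+u'\big).
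\]

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
For $j\ge1$ let $z_j(s)=2^{-j/2}e^{-i2^js}$, and set
\[
z=\sum_jz_j,\qquad y(s)=\frac12\sum_{j\ne l}\operatorname{Im}\int_0^s\bar z_jz_l',\qquad\gamma(s)=(z(s),y(s),s).
\]
Both series converge uniformly, because $2^l\le2|2^l-2^j|$ for $j\ne l$. Let $S=\gamma(\R)$. For $0<|h|\le1/2$, the second coordinate of $\gamma(s)^{-1}\gamma(s+h)$ is
\[
\frac12\sum_j2^{-j}\sin(2^jh)+\frac12\sum_{j\ne l}\operatorname{Im}I_{jl},\qquad I_{jl}=\int_s^{s+h}\big(\bar z_j-\bar z_j(s)\big)z_l' .
\]
Put $m_j=2^{-j/2}\min\{1,2^j|h|\}$, so that $\sum_jm_j\le C|h|^{1/2}$. For $j\ne l$ we have $|I_{jl}|\le Cm_jm_l$. This is immediate if $2^l|h|\le1$, it follows from an integration by parts if $2^j|h|\le1$, and from explicit integration otherwise. The first sum equals $h\log_2(1/|h|)+O(|h|)$. Therefore, uniformly in $s$,
\[
\gamma(s)^{-1}\gamma(s+h)=\Big(O(|h|^{1/2}),\ \frac h2\log_2\frac1{|h|}+O(|h|),\ h\Big).
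\]

If this point has norm at most $r$, with $r$ small, then $|h|\le Cr^2/\log(1/r)$. Its second coordinate is continuous in $h$ and has the sign of $h$. Hence $S$ is a regular submanifold of degree two, whose tangent is everywhere the $y$-axis, and
\[
\ep_S(r)\le C(\log(1/r))^{-1/2}.
\]
This gives the summability of $\ep_S(2^{-j})^s$ for $s>2$. The image under $\gamma$ of the Lebesgue measure gives mass $o(r^2)$ to sets of diameter $r$, so every arc has infinite $\cH^2$ measure.

Finally, $D=\gamma((0,1))$ is a regular domain whose boundary consists of two points. The function $\omega=u$ has differential of weight two and $\ban{du,t}\equiv0$, while $u(\gamma(1))-u(\gamma(0))=1$.
\end{proof}

\end{document}
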